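\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\artanh}{artanh}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimal Equiangular Hyperbolic Polyhedra\\
with a Prescribed Number of Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest volume of a convex hyperbolic polyhedron with a given number of faces and with all dihedral angles equal to a given acute number \(\alpha\). For every
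\[
\frac{\pi}{3}\le\alpha<\frac{\pi}{2}
\]
and every \(n\ge4\), the equiangular \(n\)-gonal prism is the unique minimizer among polyhedra with \(n+2\) faces. It remains the unique minimizer among all polyhedra with \(n+2\) faces, no prismatic \(3\)-circuit, and dihedral angles at most \(\alpha\). For ideal \(\pi/3\)-equiangular Coxeter polyhedra with \(N>4\) vertices, this replaces Atkinson's lower bound \(\frac13N\vtet\) by the exact minimum, and gives the optimal linear bound \(\frac56(N-2)\vtet\). The proof makes Egorov's equiangular edge surgery quantitative. We extend the surgery to faces of any shape and show that it lowers the volume at least as much as it does on a prism with the same number of faces.
\end{abstract}

\section{Introduction}

By Andreev's theorem, a finite-volume hyperbolic polyhedron without obtuse dihedral angles is determined by its combinatorial type and its angles \cite{AndreevCompact,AndreevFinite,RHD}. Its volume is therefore a function of these data. This function is rarely explicit, and one wants to know how small it can be for a polyhedron of a given combinatorial size.

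We study this question for \emph{\(\alpha\)-equiangular} polyhedra, all of whose dihedral angles equal \(\alpha\). In the acute case Andreev's conditions force
\[
        \frac{\pi}{3}\le\alpha<\frac{\pi}{2}
\]
and make all vertices trivalent. The vertices are ideal for \(\alpha=\pi/3\), where the polyhedra are Coxeter polyhedra, and finite for \(\alpha>\pi/3\). Apart from the tetrahedron, such a polyhedron has \(n+2\) faces and \(2n\) vertices for some \(n\ge4\). One example for each \(n\) is the equiangular \(n\)-gonal prism, which we denote by \(\Pi_n(\alpha)\).

Volume bounds in terms of the number of vertices go back to Atkinson. Let \(\vtet\) be the volume of the regular ideal tetrahedron. For a \(\pi/3\)-equiangular polyhedron \(P\) with \(N>4\) vertices, Atkinson proved
\begin{equation}\label{eq:atkinson}
        \frac{N}{3}\,\vtet\le\Vol(P)\le\frac{3N-14}{2}\,\vtet ,
\end{equation}
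and showed that the coefficient of \(N\) in the upper bound is optimal \cite[Section~2]{AtkinsonEquiangular}. The optimal lower bound was left undetermined. In \cite{Atkinson2011} he obtained bounds for general non-obtuse polyhedra, using right-angled limits and an analysis of prisms.

Exact minima are known at the bottom of the volume spectrum. Nonaka and Yoshida showed that the regular ideal cube is the second smallest \(\pi/3\)-equiangular polyhedron \cite[Theorem~3]{NonakaYoshida}. Egorov showed that the regular tetrahedron is the smallest \(\alpha\)-equiangular polyhedron for all \(\alpha\) for which it exists \cite{Egorov2026}. To our knowledge, the minimum for an arbitrary prescribed number of faces was not known for any acute \(\alpha\). We find it for all of them.

The method comes from \cite{Egorov2026}, where Inoue's right-angled edge surgery \cite{Inoue2008} is adapted to equiangular polyhedra. The angle at one edge between two quadrilateral faces is opened from \(\alpha\) to \(\pi\), and all other angles are kept fixed. The edge disappears, two faces merge, and the Schl\"afli formula shows that the volume goes down.

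To keep track of the number of faces, we need two additions. First, we perform the surgery at every edge that lies on no prismatic \(4\)-circuit, whatever the shapes of the adjacent faces. Second, we estimate the loss of volume. It is half the integral of the length of the active edge, and this length grows with the distance between the two faces at the ends of the edge. If these two faces are close, many other faces are needed to surround their common perpendicular. A sharp form of this observation shows that the active edge is shortest when the polyhedron is a prism.

Our main result does not require the angles to be equal.

\begin{theorem}[Main theorem]\label{thm:main}
Let
\[
        \frac{\pi}{3}\le\alpha<\frac{\pi}{2},\qquad n\ge4 .
\]
Let \(P\) be a finite-volume convex hyperbolic polyhedron with \(n+2\) faces, with no prismatic \(3\)-circuit, and with all dihedral angles at most \(\alpha\). Then
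\[
        \Vol(P)\ge\Vol(\Pi_n(\alpha)),
\]
with equality only if \(P\) is isometric to \(\Pi_n(\alpha)\). In particular, \(\Pi_n(\alpha)\) is the unique polyhedron of minimal volume among the \(\alpha\)-equiangular polyhedra with \(n+2\) faces.
\end{theorem}

The minimum is explicit. Put
\begin{equation}\label{eq:w-h}
        w(\alpha)=2\int_{(3\alpha-\pi)/4}^{(\pi-\alpha)/4}\log\cot t\,dt,
        \qquad
        \sinh h_\alpha(\psi)=
        \frac{\cos\alpha\,\sin\frac\psi2}{\sqrt{\cos^2\frac\alpha2-\sin^2\frac\psi2}} .
\end{equation}
Then
\begin{equation}\label{eq:prism-volume}
        \Vol(\Pi_n(\alpha))=n\,w(\alpha)-n\int_0^{2\pi/n}h_\alpha(\psi)\,d\psi .
\end{equation}
In terms of the Lobachevsky function \(\Lambda(x)=-\int_0^x\log|2\sin t|\,dt\), the ideal case reads
\begin{equation}\label{eq:ideal-prism}
        \Vol(\Pi_n(\pi/3))=
        n\left(\vtet+\Lambda\Bigl(\frac\pi3+\frac\pi n\Bigr)
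        +\Lambda\Bigl(\frac\pi3-\frac\pi n\Bigr)\right).
\end{equation}
As a consequence we obtain the sharp form of the lower bound in \eqref{eq:atkinson}.

\begin{corollary}\label{cor:linear}
Under the assumptions of Theorem~\ref{thm:main},
\[
        \Vol(P)\ge\Vol(\Pi_4(\alpha))+(n-4)\,w(\alpha).
\]
In particular, a \(\pi/3\)-equiangular polyhedron with \(N>4\) vertices satisfies
\[
        \Vol(P)\ge\frac56\,(N-2)\,\vtet .
\]
Equality holds only for the equiangular cube \(\Pi_4\). The coefficients \(w(\alpha)\) and \(5/6\) cannot be increased, whatever additive constant is allowed.
\end{corollary}

The right-angled case is not covered. There are no right-angled prisms, we have \(w(\pi/2)=0\), and our estimate degenerates. See \cite{AtkinsonEquiangular,Inoue2008,EgorovVesninSpectra} for results in that case.

The paper is organized as follows. Section~2 contains the background on polyhedra and triangulations, and a model of the prism. Section~3 constructs the surgery. Section~4 estimates the length of the active edge and the resulting loss of volume. Section~5 computes the volume of the prism. Section~6 proves the main theorem and its corollary.

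\section{Preliminaries}

\subsection{Andreev's theorem and flag triangulations}

All polyhedra are convex, have finite volume, and lie in \(\HH^3\). If all vertices of \(P\) are trivalent, its dual cell decomposition is a triangulation \(T\) of the sphere. We use the same letter for a face of \(P\) and for the corresponding vertex of \(T\). A \emph{prismatic \(3\)-circuit} of \(P\) is a \(3\)-cycle of \(T\) that does not bound a triangle of \(T\).

We call \(T\) \emph{flag} if it has more than four vertices and every \(3\)-cycle bounds a triangle. A \emph{square} in a flag triangulation is a \(4\)-cycle without chords; squares are the prismatic \(4\)-circuits of \(P\). An edge of \(T\), or the dual edge of \(P\), is \emph{free} if it lies on no square. The triangulation dual to the \(n\)-gonal prism is the \emph{\(n\)-bipyramid}. It is flag for \(n\ge4\).

We need Andreev's theorem only for acute angles, where most of its conditions hold automatically.

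\begin{theorem}[Andreev \cite{AndreevCompact,AndreevFinite}; see also \cite{RHD}]\label{thm:andreev}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.15em,topsep=0.3em]
\item Let \(P\) be a polyhedron with all dihedral angles less than \(\pi/2\). Then its vertices are trivalent. The sum of the dihedral angles at a vertex is at least \(\pi\), with equality exactly at the ideal vertices. The sum along a prismatic \(3\)-circuit is less than \(\pi\). The combinatorial type and the dihedral angles determine \(P\) up to isometry.
\item Let \(T\) be flag, and let \(\Theta\) assign a number in \((0,\pi/2)\) to each edge of \(T\). If the sum of \(\Theta\) over the sides of every triangle exceeds \(\pi\), then there is a compact polyhedron \(P_T(\Theta)\) with dual \(T\) and dihedral angles \(\Theta\).
\end{enumerate}
\end{theorem}

Thus an acute equiangular polyhedron with more than four faces has a flag dual. Conversely, for every flag \(T\) and every \(\alpha\in(\pi/3,\pi/2)\) there is a compact \(\alpha\)-equiangular polyhedron \(P_T(\alpha)\) with dual \(T\).

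The following facts about flag spheres are known; compare \cite{LutzNevo}. We include their short proofs.

\begin{lemma}\label{lem:flag}
Let \(T\) be a flag triangulation of the sphere.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.15em,topsep=0.3em]
\item Every vertex has degree at least four. There are at least six vertices, and if there are exactly six, then \(T\) is the \(4\)-bipyramid.
\item If \(ABC\) and \(ABD\) are the triangles containing an edge \(AB\), then \(C\) and \(D\) are not adjacent, and they are the only common neighbours of \(A\) and \(B\).
\item If \(T\) has at least seven vertices, then it has a free edge.
\item For \(n\ge5\), the equatorial edges of the \(n\)-bipyramid are free.
\end{enumerate}
\end{lemma}

\begin{proof}
Four pairwise adjacent vertices would span four triangles of \(T\), and so all of \(T\). Hence there are no such vertices. This excludes vertices of degree three and an edge \(CD\). A common neighbour of \(A\) and \(B\) spans a triangle with them, which proves (b). If there are \(k\) vertices, the degrees add up to \(6k-12\ge4k\). So \(k\ge6\), and for \(k=6\) all degrees equal four, which gives the \(4\)-bipyramid. This proves (a).

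For (c), suppose that every edge lies on a square. Among the discs bounded by squares, choose a disc \(\mathcal D\) with the fewest triangles. Its boundary \(U_1U_2U_3U_4\) has no chord, so \(\mathcal D\) has an interior vertex \(V\). Consider a square through an edge at \(V\). By minimality it is not contained in \(\mathcal D\), so it has a vertex outside \(\mathcal D\). It therefore consists of \(V\), two opposite vertices of \(\partial\mathcal D\), and a vertex outside \(\mathcal D\).

It follows that all neighbours of \(V\) lie on \(\partial\mathcal D\). By (a), \(V\) is adjacent to all four \(U_i\). The edges \(VU_1\) and \(VU_2\) now give paths \(U_1WU_3\) and \(U_2W'U_4\) with \(W,W'\) outside \(\mathcal D\). These paths must meet, so \(W=W'\). The eight \(3\)-cycles \(VU_iU_{i+1}\) and \(WU_iU_{i+1}\) bound triangles, and these fill the sphere. Thus \(T\) has six vertices.

For (d), an apex is adjacent to both ends of an equatorial edge, so it cannot lie on a square through this edge. The equator itself is not a \(4\)-cycle when \(n\ge5\).
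\end{proof}

\subsection{Deformations and the Schl\"afli formula}

Fix a triangulation \(T\) with \(k\) vertices. The compact polyhedra with dual \(T\) and labelled faces, taken up to isometry, form a smooth manifold of dimension \(3k-6\), parametrized by the face planes. This dimension equals the number of edges. The next statement is classical for trivalent polyhedra, where it follows from Cauchy's argument. It also follows from the infinitesimal rigidity of compact convex polyhedra with respect to their dihedral angles. Obtuse angles are allowed.

\begin{theorem}[{\cite[Theorem~1]{MazzeoMontcouquiol}, \cite[Theorem~2]{Montcouquiol}}]\label{thm:local}
The map that sends a compact polyhedron with dual \(T\) to its vector of dihedral angles is a local diffeomorphism.
\end{theorem}

\begin{theorem}[Schl\"afli; see \cite{Milnor}]\label{thm:schlafli}
In a smooth family of compact polyhedra of one combinatorial type, with edge lengths \(\ell_e\) and dihedral angles \(\theta_e\),
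\[
        d\Vol=-\frac12\sum_e\ell_e\,d\theta_e .
\]
\end{theorem}

The following lemma lets us treat ideal vertices and unequal angles at the same time.

\begin{lemma}\label{lem:compare}
Let \(T\) be flag, and let \(\Theta'\) satisfy the hypotheses of Theorem~\textup{\ref{thm:andreev}(b)}. Let \(P\) be a polyhedron with dual \(T\) and angle vector \(\Theta\).
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.15em,topsep=0.3em]
\item If \(P\) is compact, \(\Theta\le\Theta'\) and \(\Theta\ne\Theta'\), then \(\Vol(P)>\Vol(P_T(\Theta'))\).
\item If \(\Theta<\Theta'\) on every edge, then \(\Vol(P)>\Vol(P_T(\Theta'))\), whether or not \(P\) is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the whole segment from \(\Theta\) to \(\Theta'\) satisfies the hypotheses of Theorem~\ref{thm:andreev}(b). The corresponding polyhedra form a smooth family, by uniqueness and Theorem~\ref{thm:local}. The Schl\"afli formula gives the claim.

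In case (b), place an interior point of \(P\) at the centre of the Klein ball, and apply a Euclidean homothety with ratio slightly less than one. The image is a compact polyhedron with dual \(T\). It is contained in \(P\), and its angles are still less than \(\Theta'\). Now apply (a).
\end{proof}

\subsection{Faces without obtuse edges}

We use the hyperboloid model in Minkowski space \(\RR^{3,1}\). The outward unit normal of a face \(V\) is denoted by \(\nu_V\), so that the polyhedron is given by the inequalities \(\ip{p}{\nu_V}\le0\). If the faces \(U,V\) meet at the dihedral angle \(\theta\), then \(\ip{\nu_U}{\nu_V}=-\cos\theta\).

During the surgery one dihedral angle becomes obtuse. We therefore need a local version of Andreev's observation \cite{AndreevPlanes} that non-adjacent faces of a non-obtuse polyhedron lie in disjoint planes. Call a face \emph{non-obtuse} if the dihedral angles along all of its edges are at most \(\pi/2\).

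\begin{lemma}\label{lem:faces}
Let \(Z\) be a non-obtuse face of a compact polyhedron \(P\).
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.15em,topsep=0.3em]
\item For every other face \(V\) one has \(\ip{\nu_Z}{\nu_V}\le0\).
\item If \(W\) is a non-obtuse face disjoint from \(Z\), then the planes of \(Z\) and \(W\) have a common perpendicular contained in \(P\). If \(d>0\) is its length, then \(\ip{\nu_Z}{\nu_W}=-\cosh d<-1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write a point \(p\in P\) as \(p=z\cosh t-\nu_Z\sinh t\), where \(z\) is its orthogonal projection to the plane of \(Z\) and \(t\ge0\). For every face \(V\),
\begin{equation}\label{eq:projection}
        \ip{z}{\nu_V}\cosh t=\ip{p}{\nu_V}+\ip{\nu_Z}{\nu_V}\sinh t .
\end{equation}
If \(V\) is adjacent to \(Z\), the right-hand side is nonpositive. Hence \(z\in Z\).

For (a), take \(p\) in the interior of \(V\). Then \(t>0\), \(\ip{p}{\nu_V}=0\) and \(\ip{z}{\nu_V}\le0\), so \eqref{eq:projection} gives the claim.

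For (b), take a shortest segment from \(Z\) to \(W\). Its endpoint in \(W\) projects to a point of \(Z\), which must be the other endpoint. So the segment is perpendicular to \(Z\), and by symmetry to \(W\). It lies in \(P\), so the two outward normals point away from it.
\end{proof}

\begin{lemma}\label{lem:polygon}
Consider a compact convex hyperbolic polygon with at least four sides and no obtuse angles. If a side of length \(\ell\) is adjacent to an angle \(\varphi\), then \(\cosh\ell\ge1/\sin\varphi\).
\end{lemma}

\begin{proof}
Let \(\varphi'\) be the angle at the other end of the side. The two neighbouring sides are disjoint, and the inner product of their outward normals equals \(\cos\varphi\cos\varphi'-\sin\varphi\sin\varphi'\cosh\ell\). The proof of Lemma~\ref{lem:faces}(b) works in the plane and shows that this number is less than \(-1\). The claim follows.
\end{proof}

\subsection{The equiangular prism}\label{subsec:prism}

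Fix a point \(o\in\HH^3\) and a unit tangent vector \(\varepsilon\) at \(o\). Vectors orthogonal to both \(o\) and \(\varepsilon\) will be called \emph{horizontal}. Let \(\pi/3\le\alpha<\pi/2\) and \(0<\psi\le\pi/2\). Define \(x\in(0,\pi/2)\) and \(h>0\) by
\[
        \sin x=\frac{\sin(\psi/2)}{\cos(\alpha/2)},
        \qquad
        \sinh h=\cos\alpha\,\tan x .
\]
Then \(h=h_\alpha(\psi)\) is the function in \eqref{eq:w-h}. Consider the unit spacelike vectors
\begin{equation}\label{eq:prism-normals}
        \nu_\pm=o\sinh h\pm\varepsilon\cosh h,
        \qquad
        \nu(\omega)=o\cot x+\frac{\omega}{\sin x},
\end{equation}
where \(\omega\) is a horizontal unit vector. We have \(\ip{\nu_\pm}{\nu(\omega)}=-\cos\alpha\). If \(\omega\) and \(\omega'\) make the angle \(\psi\), then also \(\ip{\nu(\omega)}{\nu(\omega')}=-\cos\alpha\).

Take \(\psi=2\pi/n\) and \(n\) equally spaced vectors \(\omega\). In the Klein model centred at \(o\), the resulting \(n+2\) planes bound a Euclidean right prism over a regular \(n\)-gon. The Gram matrix of the three normals at a vertex has the eigenvalues \(1+\cos\alpha\), \(1+\cos\alpha\) and \(1-2\cos\alpha\). Hence the vertices are finite for \(\alpha>\pi/3\) and ideal for \(\alpha=\pi/3\). This polyhedron is \(\Pi_n(\alpha)\).

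\begin{lemma}\label{lem:continuity}
The function \(\alpha\mapsto\Vol(\Pi_n(\alpha))\) is continuous on \([\pi/3,\pi/2)\).
\end{lemma}

\begin{proof}
The planes depend continuously on \(\alpha\). This suffices for \(\alpha>\pi/3\), where the prisms are compact. By Fatou's lemma, the lower limit of the volume as \(\alpha\to\pi/3\) is at least \(\Vol(\Pi_n(\pi/3))\). By Lemma~\ref{lem:compare}(b), the upper limit is at most this number.
\end{proof}

\section{Surgery at a free edge}\label{sec:surgery}

Throughout this section,
\[
        \frac\pi3<\alpha<\frac\pi2,
\]
\(T\) is a flag triangulation with \(n+2\) vertices, \(n\ge5\), and \(AB\) is a free edge of \(T\). Let \(ABC\) and \(ABD\) be the triangles containing it. In a polyhedron with dual \(T\), the faces \(A\) and \(B\) meet along the \emph{active edge} \(e\), which joins the \emph{end faces} \(C\) and \(D\).

For \(\alpha\le\theta<\pi\), a \emph{\(\theta\)-realization} is a compact polyhedron with dual \(T\) whose dihedral angle is \(\theta\) at \(e\) and \(\alpha\) at every other edge. All its faces except possibly \(A\) and \(B\) are non-obtuse. Note that
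\[
        \sin\frac\theta2>\frac12>\cos\alpha .
\]

When \(A\) and \(B\) are quadrilaterals, \(\theta\)-realizations are constructed in \cite[Section~5]{Egorov2026} from their polar metrics, following \cite[Section~8]{Inoue2008}. For general faces we use a continuity argument. It requires a lower bound for the edge lengths and an upper bound for the diameter.

\subsection{Edge lengths}

By Lemma~\ref{lem:flag}(b), the end faces are not adjacent. Since the vertices are trivalent, they are disjoint. By Lemma~\ref{lem:faces}(b), they have a common perpendicular inside the polyhedron. We denote its length by \(2h\).

\begin{lemma}[The active edge]\label{lem:length}
In a \(\theta\)-realization, the length \(\ell\) of \(e\) satisfies
\begin{equation}\label{eq:length}
        \cosh^2\frac\ell2=\frac{\cosh^2h}{1-\dfrac{\cos^2\alpha}{\sin^2(\theta/2)}} .
\end{equation}
\end{lemma}

\begin{proof}
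The inner products of \(\nu_C\) and \(\nu_D\) with \(\nu_A\) and \(\nu_B\) all equal \(-\cos\alpha\). So \(\nu_C\) and \(\nu_D\) have the same orthogonal projection to the span of \(\nu_A,\nu_B\), namely
\[
        b=-\frac{\cos\alpha}{1-\cos\theta}\,(\nu_A+\nu_B),
        \qquad
        |b|^2=\frac{\cos^2\alpha}{\sin^2(\theta/2)} .
\]
The vectors \(\nu_C-b\) and \(\nu_D-b\) have squared length \(1-|b|^2\). They are tangent to the line of \(e\) at the two endpoints of \(e\) and point away from \(e\). Computing their inner product in two ways, we get
\[
        -(1-|b|^2)\cosh\ell=-\cosh2h-|b|^2 .
\]
This is equivalent to \eqref{eq:length}.
\end{proof}

The face angles are determined by the dihedral angles, through the spherical law of cosines. At a vertex that is not an endpoint of \(e\), all three face angles equal \(\varphi_0\). At an endpoint of \(e\), the faces \(A\) and \(B\) have the angle \(\varphi_1\), and the end face has the angle \(\varphi_2\). Here
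\begin{equation}\label{eq:face-angles}
\begin{gathered}
        \cos\varphi_0=\frac{\cos\alpha}{1-\cos\alpha},
        \qquad
        \cos\varphi_1=\cot\alpha\cot\frac\theta2,\\
        \cos\varphi_2=\frac{\cos\theta+\cos^2\alpha}{\sin^2\alpha}.
\end{gathered}
\end{equation}
In particular, \(\varphi_0\) and \(\varphi_1\) are acute.

\begin{lemma}[No short edges]\label{lem:short}
All edges of all \(\theta\)-realizations have length at least a positive constant depending only on \(\alpha\).
\end{lemma}

\begin{proof}
For the active edge, \eqref{eq:length} gives \(\cosh(\ell/2)\ge1/\sin\alpha\). Any other edge has an endpoint that is not an endpoint of \(e\). It also lies in a face other than \(C\) and \(D\), because these two faces are not adjacent. This face has at least four sides and only acute angles. By Lemma~\ref{lem:polygon}, the hyperbolic cosine of the length of the edge is at least \(1/\sin\varphi_0>1\).
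\end{proof}

\subsection{The diameter}

The next lemma is the only place in this section where the edge must be free. Its proof is the usual thin-neck argument; compare \cite{HodgsonRivin,RHD}.

\begin{lemma}[No thin necks]\label{lem:diameter}
The \(\theta\)-realizations, \(\alpha\le\theta<\pi\), have uniformly bounded diameter.
\end{lemma}

\begin{proof}
Suppose that \(P_j\) are \(\theta_j\)-realizations whose diameters tend to infinity, and that \(\theta_j\to\theta_*\in[\alpha,\pi]\). Join two vertices of \(P_j\) at maximal distance by a segment, and project all vertices orthogonally to its line. The number of vertices is fixed. So the segment contains an open interval of length \(2R_j\to\infty\) that is free of projections.

In the Klein model, let this line be the \(z\)-axis, with the midpoint of the interval at the origin. Every vertex satisfies \(|z|\ge\tanh R_j\), and both signs of \(z\) occur. Hence all vertices converge to the poles \((0,0,\pm1)\).

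The plane \(z=0\) cuts \(P_j\) in a convex polygon. After passing to a subsequence, its sides lie in a fixed cyclic sequence of distinct faces \(V_1,\dots,V_k\), which is a cycle in \(T\). Each \(V_i\) has vertices converging to both poles. After passing to a further subsequence, its normal therefore converges to a unit vector \(\omega_i\) at the origin, orthogonal to the \(z\)-axis. The vector \(\omega_i\) is also the limit of the Euclidean outer normal of the corresponding side of the polygon. Thus the vectors \(\omega_1,\dots,\omega_k\) turn in one direction, through the total angle \(2\pi\).

Put \(L=\pi-\alpha\), so that
\[
        \frac\pi2<L<\frac{2\pi}3 .
\]
The angle between \(\omega_i\) and \(\omega_{i+1}\) is the limit of an exterior dihedral angle. It equals \(\pi-\theta_*\in[0,L]\) if \(\{V_i,V_{i+1}\}=\{A,B\}\), and \(L\) otherwise. No integer multiple of \(L\) equals \(2\pi\), so the cycle contains \(AB\), and
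\[
        (k-1)L+\pi-\theta_*=2\pi .
\]
Since \(3L<2\pi<4L\), this forces \(k=4\).

The edge \(AB\) is free, so this \(4\)-cycle has a chord. The ends of the chord are joined by two consecutive edges of the cycle, both different from \(AB\). Hence the inner product of their normals tends to \(\cos2L\). But these two faces meet at the angle \(\alpha\), so the inner product equals \(\cos L\). This is impossible, because
\[
        \cos2L-\cos L=(2\cos L+1)(\cos L-1)\ne0 . \qedhere
\]
\end{proof}

\subsection{Deleting the edge}

Let \(T/AB\) be obtained from \(T\) by contracting \(AB\). By Lemma~\ref{lem:flag}(b), it is a triangulation of the sphere with \(n+1\) vertices.

\begin{proposition}[Surgery at a free edge]\label{prop:surgery}
There is a smooth family \(P^\theta\), \(\alpha\le\theta<\pi\), of \(\theta\)-realizations with \(P^\alpha=P_T(\alpha)\). The triangulation \(T/AB\) is flag, and
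\begin{equation}\label{eq:loss}
        \Vol(P_T(\alpha))-\Vol(P_{T/AB}(\alpha))
        =\frac12\int_\alpha^\pi\ell(\theta)\,d\theta ,
\end{equation}
where \(\ell(\theta)\) is the length of the active edge of \(P^\theta\).
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:local}, the family exists on a maximal interval \([\alpha,\theta_*)\) with \(\alpha<\theta_*\le\pi\). Let \(\theta_j\) increase to \(\theta_*\). By Lemma~\ref{lem:diameter}, after applying isometries and passing to a subsequence, all vertices and all normals of \(P^{\theta_j}\) converge. Let \(P^*\) be the convex hull of the limit vertices. It is the Hausdorff limit of \(P^{\theta_j}\), and it lies in all the limit half-spaces. We determine its combinatorial type.

Call a vertex \emph{regular} if \(\theta_*<\pi\) or if it is not an endpoint of \(e\). The Gram determinant of three normals with dihedral angles \(\theta,\alpha,\alpha\) equals
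\[
        4\cos^2\frac\theta2\left(\sin^2\frac\theta2-\cos^2\alpha\right),
\]
which is positive for \(\alpha\le\theta<\pi\). So at a regular vertex the three limit half-spaces form a nondegenerate trihedral cone, and this cone contains \(P^*\). By Lemma~\ref{lem:short}, \(P^*\) contains a segment of positive length, starting at the apex, on each of the three edges of the cone. Hence \(P^*\) coincides with the cone near its apex. Thus each regular vertex converges to a trivalent vertex of \(P^*\), and the faces of \(P^*\) at that vertex lie in the three limit planes.

By Lemma~\ref{lem:faces}(a), two different faces have different limit normals, except possibly for the pair \(A,B\). The limits of \(\nu_A\) and \(\nu_B\) are unit tangent vectors at one point, with inner product \(-\cos\theta_*\). They coincide exactly when \(\theta_*=\pi\).

Suppose that \(\theta_*<\pi\). Then all vertices are regular and the limit normals are distinct. So \(P^*\) has dual \(T\) and is a \(\theta_*\)-realization. Theorem~\ref{thm:local}, applied at \(P^*\), continues the family beyond \(\theta_*\). This contradicts maximality.

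Hence \(\theta_*=\pi\). By \eqref{eq:face-angles}, the angle \(\varphi_2\) tends to \(\pi\). Consider an endpoint of \(e\) and the two edges of the end face that meet there. Their other endpoints are regular, their lengths are bounded below, and the angle between them tends to \(\pi\). So the endpoint of \(e\) converges to an interior point of the segment between two regular limit vertices. It follows that the vertices of \(P^*\) are exactly the limits of the regular vertices.

The regular vertices correspond to the triangles of \(T\) other than \(ABC\) and \(ABD\), and the only two faces with the same limit plane are \(A\) and \(B\). Therefore \(P^*\) has dual \(T/AB\), and all its dihedral angles equal \(\alpha\). By Theorem~\ref{thm:andreev}(a), \(T/AB\) is flag and \(P^*=P_{T/AB}(\alpha)\) up to isometry.

Volume is continuous under Hausdorff convergence of convex sets in a compact part of \(\HH^3\). Integrating the Schl\"afli formula from \(\alpha\) to \(\theta_j\) and passing to the limit gives \eqref{eq:loss}.
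\end{proof}

\section{The loss of volume}

By \eqref{eq:length} and \eqref{eq:loss}, a lower bound for the loss of volume follows from a lower bound for \(h\). We obtain one by measuring angles about the common perpendicular of the end faces. For prisms, the decomposition about the common perpendicular of the bases was used by Atkinson \cite{Atkinson2011}.

\subsection{The comparison functions}\label{subsec:functions}

In this subsection we allow \(\pi/3\le\alpha<\pi/2\) and \(\alpha\le\theta\le\pi\), and we assume \(n\ge5\). For \(y,z\in[0,\pi/2]\), define \(\Phi(y,z)\in[0,\pi]\) by
\[
        \cos\Phi(y,z)=\cos y\cos z-\cos\alpha\,\sin y\sin z .
\]
Since \(\cos\alpha>0\), the function \(\Phi\) is strictly increasing in each variable on \((0,\pi/2)^2\). On the diagonal,
\[
        \Phi(x,x)=2\arcsin\Bigl(\cos\frac\alpha2\,\sin x\Bigr).
\]
For \(0\le x<\pi/2\), put
\begin{equation}\label{eq:S-Delta}
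\begin{aligned}
        S_n(x)&=(n-1)\,\Phi(x,x)+2\arcsin\Bigl(\cos\frac\theta2\,\sin x\Bigr),\\
        \Delta(x)&=\Phi(x,x)-\Phi(x,\tilde x),
        \qquad\text{where }\ \tan\tilde x=\frac{\tan x}{\sqrt2}.
\end{aligned}
\end{equation}
Both functions are jointly continuous in \(x\) and the parameters \(\alpha,\theta\). For \(x>0\) we have \(0<\Delta(x)\le\Phi(x,x)\).

The function \(S_n\) increases strictly from \(0\) to \((n-1)(\pi-\alpha)+\pi-\theta\), and this limit exceeds \(2\pi\). Hence the equation \(S_n(x)=2\pi\) has a unique root
\[
        x_n=x_n(\alpha,\theta)\in(0,\pi/2),
\]
which depends continuously on \((\alpha,\theta)\).

For \(\theta>\pi/3\), define \(\lambda(x)>0\) by
\begin{equation}\label{eq:lambda}
        \cosh^2\frac{\lambda(x)}2=
        \frac{1+\cos^2\alpha\,\tan^2x}{1-\dfrac{\cos^2\alpha}{\sin^2(\theta/2)}} ,
\end{equation}
and put \(\ell_n(\alpha,\theta)=\lambda(x_n)\). The function \(\lambda\) is also jointly continuous. It is strictly increasing in \(x\) and tends to infinity as \(x\to\pi/2\).

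\subsection{Surrounding the common perpendicular}

We return to the setting of Section~\ref{sec:surgery}. Given a \(\theta\)-realization, define \(x\in(0,\pi/2)\) by
\begin{equation}\label{eq:x}
        \sinh h=\cos\alpha\,\tan x .
\end{equation}
By Lemma~\ref{lem:length}, the active edge has length \(\lambda(x)\).

\begin{proposition}[Angle count]\label{prop:collar}
If \(T\) is the bipyramid with apexes \(C\) and \(D\), then \(S_n(x)=2\pi\). In every other case,
\begin{equation}\label{eq:defect}
        S_n(x)-\Delta(x)\ge2\pi .
\end{equation}
Consequently the length of the active edge equals \(\ell_n(\alpha,\theta)\) in the first case, and is strictly greater than \(\ell_n(\alpha,\theta)\) in the second.
\end{proposition}

\begin{proof}
Let \(P\) be the \(\theta\)-realization. Let \(o\in P\) be the midpoint of the common perpendicular of \(C\) and \(D\), and let \(\varepsilon\) be the unit tangent vector at \(o\) pointing towards \(C\). Then
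\[
        \nu_C=o\sinh h+\varepsilon\cosh h,
        \qquad
        \nu_D=o\sinh h-\varepsilon\cosh h .
\]

\emph{The other faces.}
There are \(n\) faces \(V\ne C,D\). Write
\[
        \nu_V=s_V\,o+a_V\,\varepsilon+\rho_V\,\omega_V ,
\]
where \(\omega_V\) is a horizontal unit vector and \(\rho_V\ge0\). Thus \(\rho_V^2=1+s_V^2-a_V^2\). Consider the two numbers
\begin{equation}\label{eq:two-numbers}
\begin{aligned}
        -\ip{\nu_V}{\nu_C}&=s_V\sinh h-a_V\cosh h,\\
        -\ip{\nu_V}{\nu_D}&=s_V\sinh h+a_V\cosh h .
\end{aligned}
\end{equation}
The first equals \(\cos\alpha\) if \(V\) is adjacent to \(C\). Otherwise \(V\ne A,B\), so \(V\) is non-obtuse, and the first number exceeds \(1\) by Lemma~\ref{lem:faces}(b). The same holds for the second number and \(D\).

In particular, both numbers are positive, so \(s_V>|a_V|\). Define \(x_V\in(0,\pi/2)\) by \(\cot^2x_V=s_V^2-a_V^2\). Then \(\rho_V=1/\sin x_V\). Multiplying the two numbers in \eqref{eq:two-numbers}, we find
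\[
        \cot^2x_V\,\sinh^2h\ \ge\ s_V^2\sinh^2h-a_V^2\cosh^2h
        \ =\ \ip{\nu_V}{\nu_C}\ip{\nu_V}{\nu_D}.
\]
There are two possibilities.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.15em,topsep=0.3em]
\item The face \(V\) is adjacent to both \(C\) and \(D\). Then \eqref{eq:x} and \eqref{eq:two-numbers} give \(a_V=0\), \(s_V=\cot x\) and \(x_V=x\).
\item The face \(V\) is not adjacent to both. Then the product is at least \(\cos\alpha\). Hence \(\tan x_V\le\sqrt{\cos\alpha}\,\tan x\), and so \(x_V\le\tilde x<x\).
\end{enumerate}
The faces \(A\) and \(B\) are of type (i).

\emph{The middle section.}
Let \(H\) be the plane through \(o\) orthogonal to \(\varepsilon\). It separates \(C\) from \(D\) and meets neither. In the Klein model of \(H\) centred at \(o\), the section \(Q=P\cap H\) is the compact convex polygon
\[
        \{\,y : \ip{y}{\omega_V}\le s_V/\rho_V\ \text{ for all }V\ne C,D\,\},
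\]
and \(o\) is an interior point of it. For each side of \(Q\), choose a face containing that side. We obtain \(m\le n\) distinct faces in cyclic order. Consecutive faces \(U,V\) have a common point, so they are adjacent. Let \(\phi_{UV}\in(0,\pi)\) be the angle between \(\omega_U\) and \(\omega_V\). These are the Euclidean exterior angles of \(Q\), and therefore
\begin{equation}\label{eq:total}
        \sum\phi_{UV}=2\pi .
\end{equation}
The edge \(e\) joins \(C\) to \(D\), so it crosses \(H\) transversally at an interior point of \(e\). Thus exactly one of the consecutive pairs is \(\{A,B\}\).

\emph{The angles.}
For every consecutive pair,
\[
        \ip{\nu_U}{\nu_V}=-s_Us_V+a_Ua_V+\rho_U\rho_V\cos\phi_{UV}.
\]
For the pair \(\{A,B\}\), this and (i) give \(\cos\phi_{AB}=\cos^2x-\cos\theta\sin^2x\), that is,
\[
        \phi_{AB}=2\arcsin\Bigl(\cos\frac\theta2\,\sin x\Bigr).
\]
For any other pair, the left-hand side equals \(-\cos\alpha\). Since \(s_U>|a_U|\) and \(s_V>|a_V|\), the reverse Cauchy--Schwarz inequality gives \(s_Us_V-a_Ua_V\ge\cot x_U\cot x_V\). Hence
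\[
        \cos\phi_{UV}\ge(\cot x_U\cot x_V-\cos\alpha)\sin x_U\sin x_V
        =\cos\Phi(x_U,x_V).
\]
We conclude that \(\phi_{UV}\le\Phi(x,x)\), with equality if both faces are of type (i). If one of them is of type (ii), then \(\phi_{UV}\le\Phi(x,x)-\Delta(x)\).

\emph{The count.}
If \(T\) is the bipyramid with apexes \(C,D\), then all \(n\) faces are of type (i). Every lateral edge crosses \(H\) transversally, so \(m=n\). Now \eqref{eq:total} reads \(S_n(x)=2\pi\).

Suppose that \(T\) is not this bipyramid. Then some face is of type (ii). Indeed, otherwise the link of \(C\) would be a cycle through all \(n\) remaining vertices. This cycle and the \(2n\) edges at \(C\) and \(D\) would account for all \(3n\) edges of \(T\).

If \(m<n\), then \eqref{eq:total} gives
\[
        2\pi\le S_n(x)-\Phi(x,x)\le S_n(x)-\Delta(x).
\]
If \(m=n\), a face of type (ii) occurs in a consecutive pair, and this pair is not \(\{A,B\}\). Again \eqref{eq:total} gives \eqref{eq:defect}.

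The last assertion follows because \(S_n\) and \(\lambda\) are strictly increasing.
\end{proof}

\subsection{Comparison with the prism}

\begin{theorem}[Surgery inequality]\label{thm:surgery-inequality}
Let \(\pi/3<\alpha<\pi/2\) and \(n\ge5\). Then
\begin{equation}\label{eq:prism-loss}
        \Vol(\Pi_n(\alpha))-\Vol(\Pi_{n-1}(\alpha))
        =\frac12\int_\alpha^\pi\ell_n(\alpha,\theta)\,d\theta .
\end{equation}
If \(T\) is a flag triangulation with \(n+2\) vertices and \(AB\) is a free edge, then
\[
        \Vol(P_T(\alpha))-\Vol(P_{T/AB}(\alpha))
        \ge\Vol(\Pi_n(\alpha))-\Vol(\Pi_{n-1}(\alpha)),
\]
and the inequality is strict unless \(T\) is the bipyramid.
\end{theorem}

\begin{proof}
An equatorial edge of the \(n\)-bipyramid is free by Lemma~\ref{lem:flag}(d). Its end faces are the bases of the prism, and contracting it gives the \((n-1)\)-bipyramid. So \eqref{eq:prism-loss} follows from Proposition~\ref{prop:surgery} and the first case of Proposition~\ref{prop:collar}. The inequality follows from \eqref{eq:loss}, \eqref{eq:prism-loss} and the last assertion of Proposition~\ref{prop:collar}.
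\end{proof}

\section{The volume of the prism}

\begin{proposition}\label{prop:prism-volume}
Formula \eqref{eq:prism-volume} holds for all \(\pi/3\le\alpha<\pi/2\) and \(n\ge4\). For \(\alpha=\pi/3\) one has \(w(\pi/3)=\frac53\vtet\), and the formula reduces to \eqref{eq:ideal-prism}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:continuity}, it suffices to prove \eqref{eq:prism-volume} for \(\alpha>\pi/3\).

For \(0<\psi\le\pi/2\), consider the three planes with the normals \eqref{eq:prism-normals}, for one fixed \(\omega\). Add the two half-planes that are bounded by the common perpendicular of the first two planes and make the angles \(\pm\psi/2\) with \(\omega\). Together they bound a compact triangular prism. Let \(W(\psi)\) be its volume.

The edge on the common perpendicular has dihedral angle \(\psi\) and length \(2h_\alpha(\psi)\). By Section~\ref{subsec:prism}, the other dihedral angles equal \(\alpha/2\), \(\alpha\) or \(\pi/2\). The Schl\"afli formula gives \(W'(\psi)=-h_\alpha(\psi)\). Since \(\Pi_n(\alpha)\) consists of \(n\) such pieces,
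\begin{equation}\label{eq:W}
        \Vol(\Pi_n(\alpha))=nW(2\pi/n)
        =nW(0+)-n\int_0^{2\pi/n}h_\alpha(\psi)\,d\psi .
\end{equation}

It remains to find \(W(0+)=\lim\Vol(\Pi_n(\alpha))/n\). As \(n\to\infty\), the root \(x_n\) tends to zero uniformly in \(\theta\). So the differences \eqref{eq:prism-loss} converge, and their limit is \(W(0+)\). By \eqref{eq:lambda},
\[
        W(0+)=\frac12\int_\alpha^\pi\lambda(0)\,d\theta
        =\int_\alpha^\pi\artanh\frac{\cos\alpha}{\sin(\theta/2)}\,d\theta .
\]
Put \(\eta=\pi/2-\alpha\) and \(u=\theta/2\). Then
\[
        2\artanh\frac{\sin\eta}{\sin u}
        =\log\cot\frac{u-\eta}2-\log\cot\frac{u+\eta}2 ,
\]
and therefore
\[
        W(0+)=2\int_{(3\alpha-\pi)/4}^{\alpha/2}\log\cot t\,dt
        -2\int_{(\pi-\alpha)/4}^{(\pi-\alpha)/2}\log\cot t\,dt .
\]
The integral of \(\log\cot t\) over \([\alpha/2,(\pi-\alpha)/2]\) vanishes, by symmetry about \(\pi/4\). Hence \(W(0+)=w(\alpha)\), and \eqref{eq:W} becomes \eqref{eq:prism-volume}.

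Now let \(\alpha=\pi/3\). From \(\vtet=3\Lambda(\pi/3)=2\Lambda(\pi/6)\) we get
\[
        w(\pi/3)=2\Lambda(\pi/6)+2\Lambda(\pi/3)=\frac53\,\vtet .
\]
Formula \eqref{eq:w-h} gives \(\tanh h_{\pi/3}(\psi)=\tan(\psi/2)/\sqrt3\). Thus
\begin{align*}
        \int_0^{2\pi/n}h_{\pi/3}(\psi)\,d\psi
        &=\int_0^{\pi/n}\log\frac{\sin(\pi/3+t)}{\sin(\pi/3-t)}\,dt\\
        &=\frac23\,\vtet-\Lambda\Bigl(\frac\pi3+\frac\pi n\Bigr)
        -\Lambda\Bigl(\frac\pi3-\frac\pi n\Bigr),
\end{align*}
which yields \eqref{eq:ideal-prism}.
\end{proof}

For \(n=4\), formula \eqref{eq:ideal-prism} gives the known volume \(5\vtet\) of the regular ideal cube.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: compact equiangular polyhedra.}
Let \(\pi/3<\beta<\pi/2\). We show by induction on \(n\) that every flag triangulation \(T\) with \(n+2\) vertices satisfies
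\begin{equation}\label{eq:induction}
        \Vol(P_T(\beta))\ge\Vol(\Pi_n(\beta)).
\end{equation}
For \(n=4\), the triangulation is the bipyramid by Lemma~\ref{lem:flag}(a). For \(n\ge5\), choose a free edge \(AB\) by Lemma~\ref{lem:flag}(c). The triangulation \(T/AB\) is flag by Proposition~\ref{prop:surgery}, so the induction hypothesis applies to it. Theorem~\ref{thm:surgery-inequality} then gives \eqref{eq:induction}.

This argument gives slightly more. Let \(\ell(\beta,\theta)\) be the length of the active edge during the surgery on \(P_T(\beta)\). By \eqref{eq:loss}, \eqref{eq:prism-loss} and \eqref{eq:induction} for \(T/AB\),
\begin{equation}\label{eq:gap}
        \Vol(P_T(\beta))-\Vol(\Pi_n(\beta))
        \ge\frac12\int_{\pi/2}^{\pi}
        \bigl(\ell(\beta,\theta)-\ell_n(\beta,\theta)\bigr)\,d\theta .
\end{equation}
Here we have shortened the interval of integration, which is allowed because the integrand is nonnegative.

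Now let \(P\) and \(\alpha\) be as in the theorem. By Theorem~\ref{thm:andreev}(a), \(P\) is trivalent, and by hypothesis its dual triangulation \(T\) is flag.

\emph{Step 2: \(T\) is not the bipyramid.}
Then \(n\ge5\). Fix a free edge of \(T\), and let \(\beta_j\in(\alpha,\pi/2)\) decrease to \(\alpha\). By Lemma~\ref{lem:compare}(b),
\[
        \Vol(P)>\Vol(P_T(\beta_j)),
\]
and by Lemma~\ref{lem:continuity} the volumes of \(\Pi_n(\beta_j)\) tend to \(\Vol(\Pi_n(\alpha))\). So it suffices to show that the right-hand side of \eqref{eq:gap}, for \(\beta=\beta_j\), has a positive lower limit.

Fix \(\theta\in[\pi/2,\pi)\). Let \(\xi_j\) be the number \(x\) in \eqref{eq:x} for the surgery on \(P_T(\beta_j)\) at the angle \(\theta\). It satisfies \eqref{eq:defect} with the parameters \((\beta_j,\theta)\). If \(\xi<\pi/2\) is a limit point of the \(\xi_j\), then by continuity
\[
        S_n(\xi)-\Delta(\xi)\ge2\pi
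\]
with the parameters \((\alpha,\theta)\). Hence \(\xi>0\), so \(\Delta(\xi)>0\) and \(\xi>x_n(\alpha,\theta)\). Thus \(\liminf\xi_j>x_n(\alpha,\theta)\). By the properties of \(\lambda\) listed in Section~\ref{subsec:functions},
\[
        \liminf_{j\to\infty}\bigl(\ell(\beta_j,\theta)-\ell_n(\beta_j,\theta)\bigr)>0 .
\]
This holds for every \(\theta\in[\pi/2,\pi)\). Fatou's lemma now gives \(\Vol(P)>\Vol(\Pi_n(\alpha))\).

\emph{Step 3: \(T\) is the bipyramid.}
Let \(\Theta\) be the angle vector of \(P\). If all its entries equal \(\alpha\), then \(P\) is isometric to \(\Pi_n(\alpha)\) by Theorem~\ref{thm:andreev}(a).

Otherwise some entry is less than \(\alpha\). Since the angle sums at the vertices are at least \(\pi\), this forces \(\alpha>\pi/3\). Put \(\Theta'=(\Theta+\alpha)/2\). Its sums at the vertices exceed \(\pi\), so the compact polyhedron \(P_T(\Theta')\) exists. For small \(\delta>0\), Lemma~\ref{lem:compare}(b) gives \(\Vol(P)>\Vol(P_T(\Theta'+\delta))\). Letting \(\delta\to0\) and using Lemma~\ref{lem:compare}(a), we obtain
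\[
        \Vol(P)\ge\Vol(P_T(\Theta'))>\Vol(\Pi_n(\alpha)).
\]

Finally, an \(\alpha\)-equiangular polyhedron has no prismatic \(3\)-circuit, because \(3\alpha\ge\pi\). So the last assertion of the theorem is a special case of the first.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The function \(h_\alpha\) is strictly increasing and vanishes at \(0\). The number
\[
        \delta_n=n\int_0^{2\pi/n}h_\alpha(\psi)\,d\psi
\]
is \(2\pi\) times its mean value on \([0,2\pi/n]\). Hence \(\delta_n\) decreases strictly to zero. By \eqref{eq:prism-volume},
\[
        \Vol(\Pi_n(\alpha))=n\,w(\alpha)-\delta_n
        \ge n\,w(\alpha)-\delta_4
        =\Vol(\Pi_4(\alpha))+(n-4)\,w(\alpha),
\]
with equality only for \(n=4\). Together with Theorem~\ref{thm:main}, this proves the first inequality and its equality case. The coefficient is optimal because \(\Vol(\Pi_n(\alpha))/n\to w(\alpha)\).

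For \(\alpha=\pi/3\) and \(N=2n\), the bound equals
\[
        5\vtet+\frac53\,(n-4)\,\vtet=\frac56\,(N-2)\,\vtet . \qedhere
\]
\end{proof}

\end{document}
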